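\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eff}{{\rm eff}}

\title{Derivation of the static sigmoid conductivity law for electroporated tissue via uniform relaxation and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider the electropermeabilization model of Kavian et al.\ in a tissue made of many small, randomly placed cells. Field computations in such a tissue usually rely on the empirical equation ${\rm div}(\sigma_\eff(|\nabla u|)\nabla u)=0$ with a sigmoid conductivity. We derive this equation from the cell-scale dynamics, without truncating the nonlinearity and without any smallness assumption. The key step is a Lyapunov functional for the non-monotone membrane system. It shows that, under a constant voltage, the solution converges to the unique steady state at an explicit exponential rate that does not depend on the number, size or arrangement of the cells. For a stationary ergodic tissue, the joint limit of small cells and large times solves a monotone quasilinear equation, which is the equation above when the tissue is isotropic. We prove that $\sigma_\eff$ increases from the value given by resting membranes to the strictly larger value given by fully porated ones. For smooth cells the upper value is approached only algebraically, so a logistic formula for $\sigma_\eff$ cannot be exact.
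\end{abstract}

\section{Introduction}

The purpose of this paper is to derive the static conduction law for electroporated tissue,
\begin{equation}\label{eq:static-law}
{\rm div}\big(\sigma_\eff(|\nabla u|)\nabla u\big)=0,
\end{equation}
from the dynamic cell-scale model of Kavian, Leguèbe, Poignard and Weynans \cite{KLPW}. We show that \eqref{eq:static-law} describes an isotropic tissue when the cells are small and the voltage has been held for a long time, or varies slowly. We also prove that $\sigma_\eff$ is a sigmoid, by which we mean that it increases between two finite and distinct plateaus.

A cell membrane behaves as a leaky capacitor. When the voltage across it exceeds a threshold, pores open and its conductance grows by many orders of magnitude. The pores close again when the voltage drops. Cell-scale models describe this by an internal variable on the membrane: a pore density in \cite{NK}, and a degree of poration in \cite{KLPW,LSMP}. The work \cite{KLPW} proposes a static and a dynamic model and proves that each is well posed.

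At the tissue scale, the electric field is commonly computed from \eqref{eq:static-law}, with a function $\sigma_\eff$ fitted to measurements \cite{Sel,Corovic,Jankowiak}. Gebäck, Motschan Ulander and Pettersson \cite{GMP} point out that it has not been explained mathematically how such a law arises from constant conductivities inside and outside the cells. They homogenize the dynamic model of \cite{KLPW} in a periodic medium, on bounded time intervals and with a cutoff in the membrane current, and obtain a current law with memory. The sigmoid appears in their numerical simulations. Earlier, Ammari, Widlak and Zhang \cite{AWZ} homogenized a truncated Neu--Krassowska model in a regime where the limit is linear. Neither work leads to \eqref{eq:static-law}. To reach it one has to understand the long-time behavior uniformly in the cell size. One also has to leave the periodic setting, because a lattice has preferred directions.

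For membranes without an internal variable, much is known. Amar, Andreucci, Bisegna and Gianni \cite{AABG} derived tissue models with memory, and Amar, Andreucci and Gianni \cite{AAG1,AAG2} proved decay in time for monotone nonlinear membranes. Static imperfect interfaces are treated in \cite{DLN,LT} in the nonlinear case and in \cite{Heida,Jing} for random media. With an internal variable the membrane system is no longer monotone. The closest long-time result is due to Gebäck, Misiats, Motschan Ulander and Pettersson \cite{GMMP}, who study the model of \cite{KLPW} with noise at the cell scale. They construct an invariant measure, and they obtain exponential stability when the nonlinearity is truncated and its Lipschitz constants are small. For physiological membranes these constants are very large. To our knowledge, convergence to equilibrium for the original model has been open even for a single cell.

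The main new ingredient is a Lyapunov functional for the untruncated system. The potential moves downhill on a convex--concave energy, while the degree of poration relaxes towards the maximizer of that energy. We add the squared norm of the capacitive current to a measure of the distance from this maximizer, and the coupling terms cancel exactly. The idea comes from game dynamics, where functionals of this type were used by Hofbauer and Sorin \cite{HS} and by Fox and Shamma \cite{FS}. The resulting estimate (Theorem~\ref{th:relax}) is uniform in the microstructure and reduces the problem to a convex static one. We homogenize the latter by the subadditive method of Dal Maso and Modica \cite{DM} and Minty's argument (Theorem~\ref{th:hom}). The shape of the effective law (Theorem~\ref{th:sigmoid}) is obtained by comparison with linear media, in the spirit of Ponte Castañeda \cite{PC}, together with a lower bound for the voltage carried by the membranes.

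Section~\ref{sec:model} presents the model and the three theorems. Section~\ref{sec:relax} constructs the Lyapunov functional and proves the relaxation estimate. Section~\ref{sec:hom} contains the homogenization, and Section~\ref{sec:sigmoid} the analysis of the effective conductivity. Well-posedness is proved in Appendix~\ref{app}.

\section{Electropermeabilization model}\label{sec:model}

\subsection{Geometry and scaling}

Let $d\in\{2,3\}$. The tissue occupies a bounded Lipschitz domain $\Omega\subset\R^d$. The electrodes form a nonempty relatively open set $\partial_D\Omega\subset\partial\Omega$, and $H^1_D(\Omega)$ is the subspace of $H^1(\Omega)$ of functions vanishing there. The cells are the sets $\ve Y_k$, where $\ve\in(0,1]$ and $\{Y_k\}$ is a family of disjoint domains in $\R^d$. We put $\sigma=\sigma^c$ on $\bigcup_kY_k$ and $\sigma=\sigma^e$ elsewhere, with constants $\sigma^c,\sigma^e>0$. We write $\sigma_\ve(x)=\sigma(x/\ve)$ and $\sigma_{\max}=\max(\sigma^c,\sigma^e)$.

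Fix $\kappa>0$. A cell is \emph{active} in a bounded open set $U$ if ${\rm dist}(\ve Y_k,\R^d\setminus U)\ge\kappa\ve$. Only active cells carry a membrane, and $\Gamma_\ve(U)$ is the union of their boundaries. The normal $\n$ points out of the cells. For $\phi\in\cH_\ve(U):=H^1(U\setminus\Gamma_\ve(U))$, we denote by $\nabla\phi$ the gradient away from the membranes and by $\phi^c,\phi^e$ the inner and outer traces. We set
\[
[\phi]_\ve=\frac{\phi^c-\phi^e}{\ve},\qquad \dd\mu_\ve=\ve\dd S\ \text{ on }\Gamma_\ve(U),\qquad
\|\phi\|_{\ve,U}^2=\int_U\sigma_\ve|\nabla\phi|^2\dd x+S_0\int[\phi]_\ve^2\dd\mu_\ve,
\]
where $S_0>0$ is the lipid conductance. The norm of $L^2(\mu_\ve)$ is $\|\cdot\|_\Gamma$, and we omit $U$ when $U=\Omega$. The subspaces $\cH^0_\ve(U)\subset\cH_\ve(U)$ and $\cH^D_\ve\subset\cH_\ve(\Omega)$ consist of the functions that vanish on $\partial U$ and on $\partial_D\Omega$, respectively.

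We use the scaling obtained by dimensional analysis in \cite{GMP}. Our unknown $u_\ve$ is $\ve$ times the potential $w_\ve$ of that paper. Thus the field $\nabla u_\ve$ and the transmembrane voltage $v_\ve=[u_\ve]_\ve$ are both of order one.

\subsection{Problem statement and main results}

Let $c_m,S_1>0$ and $S(X)=S_0+S_1X$. The potential $u_\ve$ and the degree of poration $X_\ve\in[0,1]$ satisfy, for $t>0$,
\begin{equation}\label{eq:micro}
\begin{aligned}
&{\rm div}(\sigma_\ve\nabla u_\ve)=0&&\text{in }\Omega\setminus\Gamma_\ve,\\
&c_m\partial_tv_\ve+S(X_\ve)v_\ve=-\sigma^c\nabla u^c_\ve\cdot\n=-\sigma^e\nabla u^e_\ve\cdot\n&&\text{on }\Gamma_\ve,\\
&\partial_tX_\ve=f(v_\ve,X_\ve)&&\text{on }\Gamma_\ve,\\
&v_\ve(0)=V^{\rm in}_\ve,\quad X_\ve(0)=X^{\rm in}_\ve&&\text{on }\Gamma_\ve,
\end{aligned}
\end{equation}
with $u_\ve=g$ on $\partial_D\Omega$ and no current through the rest of $\partial\Omega$. In weak form, $u_\ve(t)\in g(t)+\cH^D_\ve$ and
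\begin{equation}\label{eq:weak}
\int_\Omega\sigma_\ve\nabla u_\ve\cdot\nabla\phi\dd x+\int\big(c_m\partial_tv_\ve+S(X_\ve)v_\ve\big)[\phi]_\ve\dd\mu_\ve=0\qquad\text{for all }\phi\in\cH^D_\ve.
\end{equation}
Our hypotheses are as follows.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Each $Y_k$ is the image of one of finitely many bounded Lipschitz domains with connected boundary under a $C^1$ diffeomorphism $\Psi_k$ of $\R^d$. The Lipschitz constants of $\Psi_k$ and $\Psi_k^{-1}$ are at most $\Lambda$, and distinct cells are at distance at least $d_0>0$.

\item\label{H2} The function $f:\R\times[0,1]\to\R$ is $L$-Lipschitz in each variable, even in $v$ and nondecreasing in $|v|$. It satisfies $f(v,0)\ge0\ge f(v,1)$ and, for some $\tau>0$,
\[
f(v,X)-f(v,X')\le-\frac{X-X'}{\tau}\qquad\text{whenever }X\ge X'.
\]
The unique zero $\beta(v)$ of $f(v,\cdot)$ satisfies $\beta(0)<1$ and $\beta(v)\to1$ as $|v|\to\infty$.

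\item\label{H3} We have $0\le X^{\rm in}_\ve\le X_*$ with a constant $X_*<1$, $g\in H^1_{\rm loc}([0,\infty);H^1(\Omega))$, and
\[
M^2:=1+\sup_\ve\|V^{\rm in}_\ve\|_\Gamma^2+\|g\|^2_{H^1(0,1;H^1(\Omega))}<\infty.
\]

\item\label{H4} The cells form a stationary ergodic marked point process in $\R^d$ of positive intensity, the marks being their shapes. Hypothesis \ref{H1} holds with deterministic constants.
\end{enumerate}
By \ref{H1}, $\mu_\ve(\Gamma_\ve(U))\le C|U|$. By \ref{H2}, $|f|\le L$, and $\beta$ is even, nondecreasing on $\R_+$ and $\tau L$-Lipschitz. The letters $C,c$ denote positive constants independent of $\ve$, $t$, $g$, $V_\ve^{\rm in}$ and the realization of the cells.

\begin{remark}
The kinetics of \cite{KLPW,GMP},
\begin{equation}\label{eq:KLPW}
f(v,X)=\max\Big(\frac{\beta(v)-X}{\tau_{\rm ep}},\frac{\beta(v)-X}{\tau_{\rm res}}\Big),\qquad \tau_{\rm ep}\le\tau_{\rm res},
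\end{equation}
satisfies \ref{H2} with $\tau=\tau_{\rm res}$. The usual choice is $\beta(v)=\frac12(1+\tanh(k_{\rm ep}(|v|-V_{\rm rev})))$. Hypothesis \ref{H2} also covers the Neu--Krassowska kinetics, after normalizing the pore density, if the voltage is capped in the pore equation. The membrane current $S(X)v$ is never truncated here.
\end{remark}

At a steady state, $X=\beta(v)$. This leads to the static membrane law and the static energy
\[
j(v)=S(\beta(v))v,\qquad G(v)=\int_0^vj(r)\dd r,\qquad
\cE_\ve(\phi,U)=\frac12\int_U\sigma_\ve|\nabla\phi|^2\dd x+\int G([\phi]_\ve)\dd\mu_\ve.
\]
Let $\bar u_\ve(t)$ be the minimizer of $\cE_\ve$ in $g(t)+\cH^D_\ve$, and let $\bar v_\ve=[\bar u_\ve]_\ve$. This is the static model of \cite{KLPW}. Define
\[
\gamma=\min\Big\{\frac{S_0}{c_m},\frac1{2\tau}\Big\},\qquad
\rho(t)^2=M^2e^{-2\gamma t}+\int_1^te^{-2\gamma(t-s)}\|\nabla\partial_sg(s)\|^2_{L^2(\Omega)}\dd s.
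\]

\begin{theorem}[Uniform relaxation]\label{th:relax}
Assume \ref{H1}--\ref{H3}. For all $\ve\in(0,1]$ and $t\ge1$,
\begin{equation}\label{eq:relax}
\|u_\ve(t)-\bar u_\ve(t)\|_\ve+\|X_\ve(t)-\beta(\bar v_\ve(t))\|_\Gamma\le C\rho(t).
\end{equation}
If $g$ is independent of $t$ for $t\ge1$, then $\rho(t)=Me^{-\gamma t}$, and in addition
\begin{equation}\label{eq:relax-int}
\int_1^\infty\|\nabla u_\ve(t)-\nabla\bar u_\ve\|^2_{L^2(\Omega)}\dd t\le CM^2
\end{equation}
with a constant that is also independent of $S_0\in(0,1]$.
\end{theorem}

In particular, a constant voltage produces neither sustained oscillations nor multiple equilibria, however steep $\beta$ is and however large $S_1$ and $g$ are. In the next theorem, $\|\cdot\|_*$ is the norm of the dual of $H^1(\Omega)^d$.

\begin{theorem}[Static tissue model]\label{th:hom}
Assume \ref{H1}--\ref{H4}. There is a deterministic convex function $W\in C^1(\R^d)$, depending only on $\sigma^c$, $\sigma^e$, $\kappa$, $j$ and the law of the cells, such that $J=DW$ is Lipschitz and strongly monotone and the following holds almost surely. Let $\{g(t):t\ge1\}$ be relatively compact in $H^1(\Omega)$, and let $u_0(t)\in g(t)+H^1_D(\Omega)$ be the unique solution of
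\begin{equation}\label{eq:macro}
\int_\Omega J(\nabla u_0)\cdot\nabla\phi\dd x=0\qquad\text{for all }\phi\in H^1_D(\Omega).
\end{equation}
Then, for all $t\ge1$,
\begin{equation}\label{eq:main}
\|u_\ve(t)-u_0(t)\|_{L^2(\Omega)}+\|\sigma_\ve\nabla u_\ve(t)-J(\nabla u_0(t))\|_*\le C\rho(t)+\delta_\ve,
\end{equation}
where $\delta_\ve\to0$ as $\ve\to0$. The sequence $\delta_\ve$ depends on the realization and on the range of $g$, but not on $t$ or on the initial data.
\end{theorem}

For a constant voltage, the potential and the current therefore converge whenever $\ve\to0$ and $t\to\infty$, in any order or jointly. If the voltage is $g(\alpha t)$ with $g$ Lipschitz in time, the right-hand side of \eqref{eq:main} is at most $C(g)(Me^{-\gamma t}+\alpha)+\delta_\ve$. No convergence of the initial data is needed.

Set $S_-=S(\beta(0))$ and $S_+=S(1)$. Let $A_-$ and $A_+$ be the effective conductivity matrices of the same tissue with the linear membrane laws $S_-v$ and $S_+v$ (see Section~\ref{sec:cell}). For a unit vector $e$ and $\lambda>0$, the conductivity at field strength $\lambda$ in the direction $e$ is
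\[
\Sigma(\lambda,e)=\lambda^{-1}J(\lambda e)\cdot e.
\]

\begin{theorem}[Sigmoid law]\label{th:sigmoid}
Assume \ref{H1}, \ref{H2} and \ref{H4}.
\begin{enumerate}[label=(\roman*)]
\item The function $\lambda\mapsto\Sigma(\lambda,e)$ is continuous and nondecreasing. It is strictly increasing if $\beta$ is strictly increasing on $\R_+$.
\item We have $J(\lambda e)/\lambda\to A_-e$ as $\lambda\to0$ and $J(\lambda e)/\lambda\to A_+e$ as $\lambda\to\infty$. Both $A_-$ and $A_+-A_-$ are positive definite.
\item If the law of the cells is invariant under rotations, then $\sigma_\eff(\lambda):=\Sigma(\lambda,e)$ does not depend on $e$, and $J(E)=\sigma_\eff(|E|)E$. Thus \eqref{eq:macro} is the equation \eqref{eq:static-law}.
\item Suppose that the reference domains in \ref{H1} are of class $C^3$, that the derivatives of $\Psi_k$ of orders $1$ to $3$ are uniformly bounded, and that $v\beta'(v)$ and $v^2(1-\beta(v))$ are bounded. Then, for all large $\lambda$,
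\[
c\lambda^{-3}\le A_+e\cdot e-\Sigma(\lambda,e)\le C\lambda^{-2}.
\]
\end{enumerate}
\end{theorem}

All four parts apply, for example, to a Matérn hard-core process of separated balls with the kinetics \eqref{eq:KLPW} and the usual $\beta$. In that case $\beta$ saturates exponentially fast, but by (iv) the tissue conductivity does not.

\begin{remark}[Time scales]\label{rem:sharp}
The rate $\gamma$ is optimal up to a factor of two. Take $g=0$ and the kinetics \eqref{eq:KLPW}. If $\beta=0$ on $[0,a]$, $V^{\rm in}_\ve=a$ and $X^{\rm in}_\ve=0$, then $v_\ve=ae^{-S_0t/c_m}$. If $V^{\rm in}_\ve=0$ and $X^{\rm in}_\ve>\beta(0)$, then $X_\ve-\beta(0)$ decays exactly like $e^{-t/\tau_{\rm res}}$.

For the parameters of \cite{GMP}, $\gamma=S_0/c_m$ and $1/\gamma$ is $5$~ms. We make no claim that the static law describes much shorter pulses for these parameters. The conducting state in \cite{LSMP} opens and closes on the same microsecond scale. For kinetics of that kind the only slow time is $c_m/S_0$, and \eqref{eq:relax-int} shows that it does not delay the convergence of the field in the mean over time.
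\end{remark}

\subsection{Well-posedness of the microscopic problem}

We begin with a way of separating a function from its jumps.

\begin{lemma}\label{lm:split}
Every $\phi\in\cH_\ve(U)$ can be written as $\phi=\tilde\phi+r$, where $\tilde\phi\in H^1(U)$, $r$ vanishes outside the active cells, and
\[
\|\nabla\tilde\phi\|_{L^2(U)}+\ve^{-1}\|r\|_{L^2(U)}\le C\|\phi\|_{\ve,U}.
\]
Consequently $\|\phi\|_{L^2(\Omega)}\le C\|\phi\|_\ve$ on $\cH^D_\ve$, and $\|\phi\|_{L^2(U)}\le C({\rm diam}\,U+\ve)\|\phi\|_{\ve,U}$ on $\cH^0_\ve(U)$.
\end{lemma}
\begin{proof}
By scaling we may take $\ve=1$. For an active cell, let $N_k$ be the neighborhood of $Y_k$ of width $\min(\kappa,d_0/2)$. These sets are disjoint and lie in $U$. Since $\partial Y_k$ is connected, the trace and Poincaré inequalities bound the $H^{1/2}$-seminorm of each trace of $\phi$ by $C\|\nabla\phi\|_{L^2(N_k)}$. The constant is uniform in $k$, as one sees by changing variables with $\Psi_k$. Hence
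\begin{equation}\label{eq:trace}
\|[\phi]_1\|_{H^{1/2}(\partial Y_k)}\le C\big(\|\nabla\phi\|_{L^2(N_k)}+\|[\phi]_1\|_{L^2(\partial Y_k)}\big).
\end{equation}
In $Y_k$, let $r$ be a bounded $H^1$-lifting of $[\phi]_1$. Then $\tilde\phi=\phi-r$ has no jump, and the estimate follows by summing over $k$. The last assertions follow from the Poincaré inequality for $\tilde\phi$.
\end{proof}

Since $j(v)-S_0v$ is nondecreasing, the static energy satisfies
\begin{equation}\label{eq:convex}
\cE_\ve(\phi+\psi,U)\ge\cE_\ve(\phi,U)+\int_U\sigma_\ve\nabla\phi\cdot\nabla\psi\dd x+\int j([\phi]_\ve)[\psi]_\ve\dd\mu_\ve+\frac12\|\psi\|^2_{\ve,U}.
\end{equation}
Together with Lemma~\ref{lm:split}, this shows that $\bar u_\ve$ exists and is unique. For the dynamic problem we need the following variant of the existence result of \cite{GMP}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lm:exist}
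Under \ref{H1}--\ref{H3}, problem \eqref{eq:micro} has a unique solution such that $0\le X_\ve\le1$,
\[
u_\ve\in L^2_{\rm loc}([0,\infty);\cH_\ve),\qquad v_\ve,X_\ve\in C([0,\infty);L^2(\Gamma_\ve)).
\]
Moreover, $u_\ve\in H^1_{\rm loc}((0,\infty);\cH_\ve)$ and $v_\ve\in H^2_{\rm loc}((0,\infty);H^{-1/2}(\Gamma_\ve))$.
\end{lemma}

\section{Relaxation to the static state}\label{sec:relax}

In this section we drop the index $\ve$ from the unknowns, from $\sigma_\ve$ and from $\mu_\ve$. A prime denotes $\partial_t$.

\subsection{A priori estimates}

\begin{lemma}\label{lm:apriori}
We have $X(t)\le1-(1-X_*)e^{-Lt}$ for all $t\ge0$. There is $t_0\in(\frac12,1)$ such that
\[
\sup_{0\le t\le1}\|v(t)\|_\Gamma+\|v'(t_0)\|_\Gamma\le CM.
\]
The constant can be chosen independent of $S_0\in(0,1]$.
\end{lemma}
\begin{proof}
The first bound follows from $X'\le f(v,X)-f(v,1)\le L(1-X)$. Testing \eqref{eq:weak} with $u-g$ and using $S(X)\ge0$ gives
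\[
\sup_{0\le t\le1}\|v(t)\|_\Gamma^2+\int_0^1\|\nabla u\|^2_{L^2(\Omega)}\dd t\le CM^2.
\]
Choose $t_1\in(0,\frac12)$ with $\|\nabla u(t_1)\|_{L^2(\Omega)}\le CM$. Testing with $u'-g'$ gives
\[
c_m\|v'\|_\Gamma^2+\frac12\frac{\rm d}{{\rm d}t}\int_\Omega\sigma|\nabla u|^2\dd x=\int_\Omega\sigma\nabla u\cdot\nabla g'\dd x-\int S(X)vv'\dd\mu.
\]
We integrate over $(t_1,1)$ and use Young's inequality. This yields $\int_{1/2}^1\|v'\|_\Gamma^2\dd t\le CM^2$, which provides $t_0$.
\end{proof}

\subsection{The Lyapunov functional}

For $X\in[0,1)$, let $\xi(X)=\min\{r\ge0:\beta(r)\ge X\}$. Then $f(r,X)<0$ for $0\le r<\xi(X)$, and $f(r,X)\ge0$ for $r\ge\xi(X)$. Define
\begin{equation}\label{eq:Phi}
\Phi(v,X)=S_1\int_{\xi(X)}^{|v|}f(r,X)\,r\dd r=S_1\max_{a\ge0}\int_a^{|v|}f(r,X)\,r\dd r\ \ge0.
\end{equation}
For $X\le X_1<1$, the maximum may be restricted to $a\le\xi(X_1)$. Hence $\Phi$ is locally Lipschitz on $\R\times[0,1)$, and $\Phi(v,X)\le C(X_1)(1+v^2)$ for $X\le X_1$.

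To explain the definition, suppose that $f=(\beta(v)-X)/\tau$. Then $\tau\Phi$ is the gap in the Fenchel inequality for $G$, viewed as a convex function of $v^2/2$ with dual variable $S(X)$. The general case has the same two useful properties.

\begin{lemma}\label{lm:Phi}
\begin{enumerate}[label=(\roman*)]
\item For all $v,\bar v\in\R$ and $X\in[0,1)$,
\[
G(v)-G(\bar v)-\tfrac12S(X)(v^2-\bar v^2)\le\tau\Phi(v,X).
\]
\item Let $t\mapsto v(t)$ be locally absolutely continuous, and let $X(t)\in[0,1)$ solve $X'=f(v,X)$. Then, for almost all $t$,
\[
\frac{\rm d}{{\rm d}t}\Phi(v,X)\le S_1X'vv'-\frac1\tau\Phi(v,X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The left-hand side equals $S_1\int_{|\bar v|}^{|v|}(\beta(r)-X)r\dd r$, which is largest when $|\bar v|=\xi(X)$. For $r$ between $\xi(X)$ and $|v|$, both $\beta(r)-X$ and $f(r,X)$ have the sign of $|v|-\xi(X)$. By \ref{H2}, $|\beta(r)-X|\le\tau|f(r,X)|$, and (i) follows.

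(ii) The function $\Phi(t):=\Phi(v(t),X(t))$ is locally absolutely continuous. Fix a time $t$ at which $v$ and $\Phi$ are differentiable, and put $\xi=\xi(X(t))$. We bound $\Phi(t-h)$ from below by taking $a=\xi$ in \eqref{eq:Phi}. For $h>0$ this gives
\[
\frac{\Phi(t)-\Phi(t-h)}{S_1h}\le\frac1h\int_{|v(t-h)|}^{|v(t)|}f(r,X(t-h))\,r\dd r+\int_\xi^{|v(t)|}\frac{f(r,X(t))-f(r,X(t-h))}{h}\,r\dd r.
\]
As $h\to0$, the first term tends to $f(v,X)vv'=X'vv'$. We claim that the upper limit of the second term is at most $-X'(v^2-\xi^2)/(2\tau)$. There are three cases.
\begin{itemize}
\item If $X'(t)>0$, then $|v(t)|\ge\xi$. For small $h$ the difference quotient of $f$ is at most $-(X(t)-X(t-h))/(h\tau)$, by \ref{H2}.
\item If $X'(t)<0$, then $|v(t)|<\xi$. The bound on the difference quotient is reversed, and so is the orientation of the integral.
\item If $X'(t)=0$, the term tends to zero because $f$ is Lipschitz.
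\end{itemize}
This proves the claim. Finally, $f(\cdot,X)$ is nondecreasing on $\R_+$, so
\[
\Phi(v,X)\le\tfrac12S_1f(v,X)(v^2-\xi^2)=\tfrac12S_1X'(v^2-\xi^2),
\]
whether $|v|\ge\xi$ or $|v|<\xi$. This gives (ii).
\end{proof}

The Lyapunov functional is
\[
\cF(t)=\frac{c_m}2\|v'(t)\|_\Gamma^2+\int\Phi(v(t),X(t))\dd\mu,\qquad t>0.
\]
It is finite and locally absolutely continuous by Lemmas~\ref{lm:exist} and~\ref{lm:apriori}.

\begin{lemma}\label{lm:lyap}
For almost all $t>0$,
\begin{align}
\cF'+S_0\|v'\|_\Gamma^2+\frac1\tau\int\Phi(v,X)\dd\mu&\le\frac14\int_\Omega\sigma|\nabla g'|^2\dd x,\label{eq:lyap}\\
\|u-\bar u\|_\ve^2+c_m\int v'(v-\bar v)\dd\mu&\le\tau\int\Phi(v,X)\dd\mu.\label{eq:gap}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:exist}, we may differentiate \eqref{eq:weak} in time and test with $u'-g'$:
\[
\frac{c_m}2\frac{\rm d}{{\rm d}t}\|v'\|_\Gamma^2+\int S(X)|v'|^2\dd\mu+S_1\int X'vv'\dd\mu=\int_\Omega\sigma\nabla u'\cdot(\nabla g'-\nabla u')\dd x\le\frac14\int_\Omega\sigma|\nabla g'|^2\dd x.
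\]
At $\mu$-almost every point of the membranes, $t\mapsto v(t,x)$ is locally absolutely continuous and $X<1$. We integrate Lemma~\ref{lm:Phi}(ii) over the membranes and add the result to the last inequality. The terms $S_1\int X'vv'\dd\mu$ cancel, and \eqref{eq:lyap} follows.

Put $z=u-\bar u\in\cH^D_\ve$ and $w=v-\bar v$. By Lemma~\ref{lm:Phi}(i),
\[
G(v)-G(\bar v)\le S(X)vw-\tfrac12S_0w^2+\tau\Phi(v,X).
\]
Also $\frac12|\nabla u|^2-\frac12|\nabla\bar u|^2=\nabla u\cdot\nabla z-\frac12|\nabla z|^2$. We integrate these relations and use \eqref{eq:weak} with $\phi=z$:
\[
\cE_\ve(u)-\cE_\ve(\bar u)\le-c_m\int v'w\dd\mu-\frac12\|z\|_\ve^2+\tau\int\Phi(v,X)\dd\mu.
\]
By \eqref{eq:convex} and the minimality of $\bar u$, the left-hand side is at least $\frac12\|z\|_\ve^2$. This proves \eqref{eq:gap}.
\end{proof}

\subsection{Proof of the relaxation result}

We prove Theorem~\ref{th:relax}. Lemma~\ref{lm:apriori} and the growth bound for $\Phi$ give $\cF(t_0)\le CM^2$. Hence $\cF(1)\le CM^2$ by \eqref{eq:lyap}. The same inequality implies $\cF'+2\gamma\cF\le C\|\nabla g'\|^2_{L^2(\Omega)}$, so that
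\[
\cF(t)\le C\rho(t)^2,\qquad t\ge1.
\]
By \eqref{eq:gap} and Young's inequality,
\[
\|u-\bar u\|_\ve^2\le2\tau\int\Phi(v,X)\dd\mu+\frac{c_m^2}{S_0}\|v'\|_\Gamma^2\le\frac2\gamma\,\cF.
\]
This bounds the first term of \eqref{eq:relax}, for every $t\ge1$ by continuity.

For the second term, \ref{H2} gives the pointwise inequality
\[
\partial_t|X-\beta(v)|\le-\tau^{-1}|X-\beta(v)|+\tau L|v'|.
\]
For $1\le s\le t$ we have $\|v'(s)\|_\Gamma\le C\rho(s)\le Ce^{\gamma(t-s)}\rho(t)$. Since $\gamma\le1/(2\tau)$,
\[
\|X(t)-\beta(v(t))\|_\Gamma\le Ce^{-(t-1)/\tau}+C\rho(t)\int_1^te^{-(t-s)/(2\tau)}\dd s\le C\rho(t).
\]
As $\beta$ is Lipschitz, \eqref{eq:relax} follows.

Now let $g$ be constant for $t\ge1$. Then $v'(v-\bar v)=\frac12\partial_t(v-\bar v)^2$. Integrating \eqref{eq:gap} and \eqref{eq:lyap} over $(1,\infty)$, we obtain
\[
\int_1^\infty\|u-\bar u\|_\ve^2\dd t\le\frac{c_m}2\|v(1)-\bar v\|_\Gamma^2+\tau^2\cF(1).
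\]
The bounds on $\cF(1)$ and $\|v(1)\|_\Gamma$ do not depend on $S_0\in(0,1]$. Because $\beta\to1$, we have $G(r)\ge\frac14S_1r^2-C$ with $C$ independent of $S_0$. Thus $\cE_\ve(\bar u)\le\cE_\ve(g)$ gives $\|\bar v\|_\Gamma\le CM$, again uniformly in $S_0$. This proves \eqref{eq:relax-int}. \qed

\section{Homogenization}\label{sec:hom}

In this section we identify the limit of the static problem and combine it with Theorem~\ref{th:relax}. Cubes are open and parallel to the axes, and $Q_n=(0,n)^d$.

\subsection{Cell problems}\label{sec:cell}

For a bounded open set $U$ and $E\in\R^d$, let
\[
m_\ve(U,E)=\min\{\cE_\ve(\phi,U):\ \phi\in E\cdot x+\cH^0_\ve(U)\}=\ve^dm_1(U/\ve,E).
\]
Denote the minimizer by $\chi_\ve^{U,E}$, and its mean current by
\[
J_\ve(U,E)=\frac1{|U|}\int_U\sigma_\ve\nabla\chi_\ve^{U,E}\dd x.
\]
Comparison with $E\cdot x$ gives $0\le m_\ve(U,E)\le\frac12\sigma_{\max}|E|^2|U|$. A cell that is active in a subset of $U$ is active in $U$. So we can glue minimizers on finitely many disjoint open sets $U_i\subset U$ and extend by $E\cdot x$, which yields
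\begin{equation}\label{eq:subadd}
m_\ve(U,E)\le\sum_im_\ve(U_i,E)+\tfrac12\sigma_{\max}|E|^2\,\big|U\setminus\textstyle\bigcup_iU_i\big|.
\end{equation}
The quantity $m_1(U,E)$ is a random variable. Indeed, it is the infimum of the energy over the functions $E\cdot x+\phi+\psi\mathbf 1_{\rm active\ cells}$, with $\phi$ and $\psi$ in fixed countable dense subsets of $C_c^\infty(U)$ and $C_c^\infty(\R^d)$.

We use the subadditive ergodic theorem \cite{AK} in the form of \cite[Proposition~1]{DM}. Let $m$ be a stationary ergodic random set function that is subadditive over finite partitions and satisfies $0\le m(U)\le C|U|$. Then, almost surely, $m(Q/\ve)/|Q/\ve|$ converges for every cube $Q$ to one deterministic constant. By dominated convergence and subadditivity, in our case this constant is
\begin{equation}\label{eq:W}
W(E)=\lim_{n\to\infty}n^{-d}\,\mathbb E\,m_1(Q_n,E)=\inf_nn^{-d}\,\mathbb E\,m_1(Q_n,E).
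\end{equation}

\begin{lemma}\label{lm:W}
The function $W$ is convex and $C^1$, and $J=DW$ is Lipschitz and strongly monotone. Almost surely, for every cube $Q$ and every $E\in\R^d$, as $\ve\to0$,
\begin{gather}
m_\ve(Q,E)\to|Q|W(E),\qquad J_\ve(Q,E)\to J(E),\label{eq:conv-m}\\
\chi_\ve^{Q,E}\to E\cdot x\ \text{ in }L^2(Q),\qquad\sigma_\ve\nabla\chi_\ve^{Q,E}\rightharpoonup J(E)\ \text{ in }L^2(Q)^d.\label{eq:conv-chi}
\end{gather}
\end{lemma}
\begin{proof}
We first show that, for all $E,E'\in\R^d$,
\begin{equation}\label{eq:two-sided}
c|E'-E|^2\le\frac{m_\ve(Q,E')-m_\ve(Q,E)}{|Q|}-J_\ve(Q,E)\cdot(E'-E)\le\frac{\sigma_{\max}}2|E'-E|^2.
\end{equation}
Let $\chi,\chi'$ be the minimizers for $E,E'$. The upper bound follows by using $\chi+(E'-E)\cdot x$ as a competitor for $E'$. By \eqref{eq:convex} and the Euler--Lagrange equation for $\chi$, the middle expression is at least $\|\chi'-\chi\|^2_{\ve,Q}/(2|Q|)$. The divergence theorem gives
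\begin{equation}\label{eq:mean}
|Q|E=\int_Q\nabla\chi\dd x-\int[\chi]_\ve\,\n\dd\mu_\ve,
\end{equation}
and the same identity holds for $\chi'$ and $E'$. Therefore $|Q||E'-E|^2\le C\|\chi'-\chi\|^2_{\ve,Q}$, which proves \eqref{eq:two-sided}.

We apply the ergodic theorem for all rational $E$. Since $|J_\ve(Q,E)|\le C|E|$, inequality \eqref{eq:two-sided} extends the first limit in \eqref{eq:conv-m} to all $E$. Any limit point of $J_\ve(Q,E)$ satisfies \eqref{eq:two-sided} with $W$ in place of $m_\ve/|Q|$. Hence $W$ is differentiable and every such limit point equals $DW(E)$. The two-sided bound for $W$ gives the remaining properties of $W$ and $J$.

To prove \eqref{eq:conv-chi}, divide $Q$ into $n^d$ equal cubes $Q^i$, and let $\chi^n_\ve=\chi_\ve^{Q^i,E}$ in $Q^i$. By \eqref{eq:convex} and \eqref{eq:conv-m},
\[
\tfrac12\|\chi^n_\ve-\chi_\ve^{Q,E}\|^2_{\ve,Q}\le\sum_im_\ve(Q^i,E)-m_\ve(Q,E)\to0.
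\]
Lemma~\ref{lm:split} in each $Q^i$ gives $\|\chi^n_\ve-E\cdot x\|_{L^2(Q)}\le C(Q,E)(n^{-1}+\ve)$. Also, the mean of $\sigma_\ve\nabla\chi^n_\ve$ over each $Q^i$ tends to $J(E)$. Since $n$ is arbitrary, both limits in \eqref{eq:conv-chi} follow.
\end{proof}

The construction applies equally to the linear laws $j(v)=S_\pm v$. The minimizers are then linear in $E$, and the effective energies have the form $\frac12A_\pm E\cdot E$. This defines the symmetric positive definite matrices $A_\pm$.

\subsection{Proof of the homogenization result}

We prove Theorem~\ref{th:hom}. Fix a realization for which \eqref{eq:conv-m} and \eqref{eq:conv-chi} hold, and suppose first that $g$ is a fixed element of $H^1(\Omega)$. Then $\|\bar u_\ve\|_\ve\le C\|g\|_{H^1(\Omega)}$. By Lemma~\ref{lm:split} and the Rellich theorem, along a subsequence,
\[
\bar u_\ve\to u\ \text{ in }L^2(\Omega),\qquad\sigma_\ve\nabla\bar u_\ve\rightharpoonup q\ \text{ in }L^2(\Omega)^d,\qquad u\in g+H^1_D(\Omega).
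\]
Test functions without jumps give $\int_\Omega q\cdot\nabla\phi\dd x=0$ for all $\phi\in H^1_D(\Omega)$.

It remains to identify $q$. Take a cube $Q\Subset\Omega$, a vector $E$, and $0\le\varphi\in C_c^\infty(Q)$. Write $\chi_\ve=\chi_\ve^{Q,E}$. For small $\ve$, every cell that meets the support of $\varphi$ is active in $Q$ and in $\Omega$. We may therefore test the equations of both $\bar u_\ve$ and $\chi_\ve$ with $\varphi(\bar u_\ve-\chi_\ve)$. Subtracting them and using the monotonicity of $j$, we find
\[
0\le-\int_Q(\bar u_\ve-\chi_\ve)\,\sigma_\ve(\nabla\bar u_\ve-\nabla\chi_\ve)\cdot\nabla\varphi\dd x.
\]
The right-hand side is the product of a strongly and a weakly convergent sequence. Since $q-J(E)$ is divergence free, the limit is
\[
0\le-\int_Q(u-E\cdot x)(q-J(E))\cdot\nabla\varphi\dd x=\int_Q\varphi\,(q-J(E))\cdot(\nabla u-E)\dd x.
\]
Thus, for almost every $x$, we have $(q(x)-J(E))\cdot(\nabla u(x)-E)\ge0$ for all rational $E$, and then for all $E$. Taking $E=\nabla u(x)-s\zeta$ with $\zeta\in\R^d$ and $s\downarrow0$ gives $q=J(\nabla u)$. So $u$ solves \eqref{eq:macro}. The solution is unique because $J$ is strongly monotone, and hence the whole sequence converges. Weak convergence in $L^2(\Omega)^d$ implies convergence in $\|\cdot\|_*$.

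Next we show that the convergence is uniform on compact sets of data. Let $\bar u^1_\ve,\bar u^2_\ve$ correspond to $g^1,g^2$. Testing the difference of the equations with $\bar u^1_\ve-\bar u^2_\ve-(g^1-g^2)$ gives
\[
\|\bar u^1_\ve-\bar u^2_\ve\|_\ve\le C\|g^1-g^2\|_{H^1(\Omega)}.
\]
By Lemma~\ref{lm:split}, the maps $g\mapsto(\bar u_\ve,\sigma_\ve\nabla\bar u_\ve)\in L^2(\Omega)^{1+d}$ are Lipschitz, uniformly in $\ve$. Their pointwise convergence is therefore uniform on compact sets, and
\[
\delta_\ve:=\sup_{t\ge1}\Big(\|\bar u_\ve(t)-u_0(t)\|_{L^2(\Omega)}+\|\sigma_\ve\nabla\bar u_\ve(t)-J(\nabla u_0(t))\|_*\Big)\to0.
\]
Now \eqref{eq:main} follows from \eqref{eq:relax} and Lemma~\ref{lm:split}. \qed

\begin{remark}[Periodic tissue]
A periodic family with a uniformly distributed shift satisfies \ref{H4}. Comparing with slightly larger and smaller cubes in \eqref{eq:subadd}, one sees that \eqref{eq:conv-m} then holds for every shift. So Theorem~\ref{th:hom} holds in the periodic geometry of \cite{GMP}.

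Let $w_E$ be periodic and such that $E\cdot y+w_E$ solves the static equations. The identification of $q$ above is local, so it applies to $E\cdot x+\ve w_E(x/\ve)$. It shows that $J(E)$ is the mean of $\sigma(E+\nabla w_E)$ over a period. The proof of Theorem~\ref{th:relax} also applies on the torus, with $g=E\cdot y$ and periodic test functions. Hence the dimensionless conductivity between parallel plates computed in \cite{GMP} converges exponentially to $\Sigma(|E|,e_1)$ as $t\to\infty$.
\end{remark}

\section{Effective conductivity}\label{sec:sigmoid}

In this section we prove Theorem~\ref{th:sigmoid}. Let $Q=(0,1)^d$, and let $\theta>0$ be the volume fraction of the cells. Fix a realization for which Lemma~\ref{lm:W} holds for the three laws $j(v)$ and $S_\pm v$, and for which the volume of the cells in $Q$ tends to $\theta$. For $E\ne0$, write $\chi=\chi_\ve^{Q,E}$ and $v=[\chi]_\ve$. Freezing the membrane conductance gives the bilinear form
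\[
B(\phi,\psi)=\int_Q\sigma_\ve\nabla\phi\cdot\nabla\psi\dd x+\int S(\beta(v))[\phi]_\ve[\psi]_\ve\dd\mu_\ve,\qquad B(\phi)=B(\phi,\phi).
\]
The Euler--Lagrange equation says that $B(\chi,\phi)=0$ for all $\phi\in\cH^0_\ve(Q)$. Taking $\phi=\chi-E\cdot x$, we get
\begin{equation}\label{eq:power}
B(\chi)=J_\ve(Q,E)\cdot E.
\end{equation}
We denote by $\chi^+$, $v^+$ and $B^+$ the corresponding objects for the linear law $S_+v$.

\subsection{Voltage across the membranes}

The strict inequalities in Theorem~\ref{th:sigmoid} rest on the fact that the membranes carry a fixed share of the applied voltage.

\begin{lemma}\label{lm:share}
We have $\int v^2\dd\mu_\ve\le C|E|^2$ and $\liminf_{\ve\to0}\int|v|\dd\mu_\ve\ge c|E|$. The same holds for $v^+$.
\end{lemma}
\begin{proof}
The upper bound follows from $\|\chi\|_{\ve,Q}\le C|E|$. Put $\eta=\int|v|\dd\mu_\ve$. Split $Q$ into the active cells $Q^c$, the extracellular part $Q^e$, and the remaining parts of cells. The last set lies within $C\ve$ of $\partial Q$, so the integral of $|\nabla\chi|$ over it tends to zero.

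Choose a point $x_k$ in each active cell, and test the equation with the function equal to $\zeta\cdot(x-x_k)$ in these cells and to zero elsewhere. Its scaled jump is bounded by $C|\zeta|$, and $|j(v)|\le S_+|v|$. Hence $|\int_{Q^c}\nabla\chi\dd x|\le C\eta$. By \eqref{eq:mean},
\[
F:=\int_{Q^e}\nabla\chi\dd x=E+O(\eta)+o(1),\qquad J_\ve(Q,E)=\sigma^eE+O(\eta)+o(1).
\]
On the other hand, the Cauchy--Schwarz inequality and \eqref{eq:power} give
\[
\sigma^e|F|^2\le|Q^e|\,B(\chi)=|Q^e|\,J_\ve(Q,E)\cdot E.
\]
Since $|Q^e|\to1-\theta$, we obtain $|E|^2\le(1-\theta)|E|^2+C\eta|E|+o(1)$, which is the lower bound. The proof for $v^+$ is the same.
\end{proof}

\subsection{Monotonicity, plateaus and isotropy}

\begin{proof}[Proof of Theorem~\ref{th:sigmoid}(i)]
Let $a>0$, and let $\hat\chi$ be the minimizer for $aE$, with scaled jump $\hat v$. Since $\beta$ is nondecreasing on $\R_+$,
\[
D(\hat v,v):=G(\hat v)-G(v)-\tfrac12S(\beta(v))(\hat v^2-v^2)=S_1\int_{|v|}^{|\hat v|}(\beta(r)-\beta(v))\,r\dd r\ge0.
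\]
The function $\hat\chi-a\chi$ belongs to $\cH^0_\ve(Q)$, so $B(\hat\chi)=a^2B(\chi)+B(\hat\chi-a\chi)$. Therefore
\begin{equation}\label{eq:compare}
\begin{aligned}
m_\ve(Q,aE)-m_\ve(Q,E)&=\tfrac12B(\hat\chi)-\tfrac12B(\chi)+\int D(\hat v,v)\dd\mu_\ve\\
&\ge\frac{a^2-1}2B(\chi)+\int\Big(\frac{S_0}2(\hat v-av)^2+D(\hat v,v)\Big)\dd\mu_\ve.
\end{aligned}
\end{equation}
We drop the last integral and let $\ve\to0$, with $E=\lambda e$ and $a=\lambda'/\lambda$. By \eqref{eq:power},
\begin{equation}\label{eq:support}
W(\lambda'e)-W(\lambda e)\ge\tfrac12(\lambda'^2-\lambda^2)\,\Sigma(\lambda,e).
\end{equation}
Adding the same inequality with $\lambda$ and $\lambda'$ exchanged gives
\[
(\lambda'^2-\lambda^2)\big(\Sigma(\lambda',e)-\Sigma(\lambda,e)\big)\ge0.
\]
Continuity of $\Sigma$ follows from that of $J$.

Suppose that $\beta$ is strictly increasing on $\R_+$ and that $a\ne1$. For any $\delta>0$, the parts of $\int|v|\dd\mu_\ve$ over $\{|v|<\delta\}$ and $\{|v|>1/\delta\}$ are at most $C\delta$ and $C\delta|E|^2$. By Lemma~\ref{lm:share}, we can thus fix $\delta$ so that $\mu_\ve\{\delta\le|v|\le1/\delta\}$ stays bounded below as $\ve\to0$.

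The last integrand in \eqref{eq:compare} is a continuous function of $(\hat v,v)$ that tends to infinity with $|\hat v|$. It has no zero with $v\ne0$, because $D(av,v)>0$. So it has a positive lower bound on $\R\times\{\delta\le|v|\le1/\delta\}$. Hence \eqref{eq:support} is strict, and $\Sigma(\cdot,e)$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sigmoid}(ii)]
Let $m^\pm_\ve$ be the minimal energies for the linear laws. From $\frac12S_-v^2\le G(v)\le\frac12S_+v^2$ we get
\[
\tfrac12A_-E\cdot E\le W(E)\le\tfrac12A_+E\cdot E.
\]

Consider first $\lambda\to0$. For fixed $n$, use $\lambda$ times the minimizer for $m_1^-(Q_n,E)$ as a competitor. Since $\lambda^{-2}G(\lambda v)\to\frac12S_-v^2$, dominated convergence gives
\[
\limsup_{\lambda\to0}\lambda^{-2}m_1(Q_n,\lambda E)\le m_1^-(Q_n,E).
\]
These quantities have a deterministic bound. By \eqref{eq:W} and Fatou's lemma,
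\[
\limsup_{\lambda\to0}\lambda^{-2}W(\lambda E)\le n^{-d}\,\mathbb E\,m_1^-(Q_n,E).
\]
Letting $n\to\infty$, we conclude that $\lambda^{-2}W(\lambda E)\to\frac12A_-E\cdot E$.

Next consider $\lambda\to\infty$. For each $s\in(0,1)$ we have $G(v)\ge\frac s2S_+v^2-C_s$, because $\beta\to1$. Hence $W(E)\ge\frac s2A_+E\cdot E-C_s'$, and so $\lambda^{-2}W(\lambda E)\to\frac12A_+E\cdot E$. In both limits, differentiable convex functions converge pointwise to a differentiable function. Their gradients $J(\lambda E)/\lambda$ therefore converge as well.

Finally, using $\chi^+$ as a competitor for the law $S_-v$ gives
\[
m^+_\ve(Q,E)-m^-_\ve(Q,E)\ge\tfrac12(S_+-S_-)\int|v^+|^2\dd\mu_\ve.
\]
Here $S_+>S_-$. By Lemma~\ref{lm:share} and the Cauchy--Schwarz inequality, $(A_+-A_-)E\cdot E\ge c|E|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sigmoid}(iii)]
Let $R$ be a rotation. By invariance, $\mathbb E\,m_1(Q_n,E)=\mathbb E\,m_1(RQ_n,RE)$. We fill $RQ_n$ with translates of $Q_l$, up to a volume $Cln^{d-1}$. By \eqref{eq:subadd} and stationarity,
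\[
n^{-d}\,\mathbb E\,m_1(Q_n,E)\le l^{-d}\,\mathbb E\,m_1(Q_l,RE)+C|E|^2l/n.
\]
Letting $n\to\infty$ and then $l\to\infty$ gives $W(E)\le W(RE)$. The same holds for $R^{-1}$. So $W$ is radial, and $J(E)$ is a multiple of $E$ with a factor depending only on $|E|$.
\end{proof}

\subsection{Saturation at high fields}

The net current through each membrane is zero, so the voltage changes sign on every cell. Each cell therefore keeps a belt that is not fully porated. The width of this belt controls the approach to the upper plateau.

\begin{proof}[Proof of Theorem~\ref{th:sigmoid}(iv)]
Let $E=\lambda e$ and $b=S_+-S(\beta(v))=S_1(1-\beta(v))$. By \eqref{eq:power},
\[
\Delta_\ve:=B^+(\chi^+)-B(\chi)\to\lambda^2\big(A_+e\cdot e-\Sigma(\lambda,e)\big).
\]
The function $z=\chi-\chi^+\in\cH^0_\ve(Q)$ is $B^+$-orthogonal to $\chi^+$ and $B$-orthogonal to $\chi$. Hence
\[
\Delta_\ve=\int bv^2\dd\mu_\ve-B^+(z),\qquad B^+(z)=B^+(\chi,z)=\int bv[z]_\ve\dd\mu_\ve.
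\]
Since $S_+\|[z]_\ve\|_\Gamma^2\le B^+(z)$, the second identity gives $B^+(z)\le S_+^{-1}\int b^2v^2\dd\mu_\ve$. As $1-b/S_+\ge S_0/S_+$, it follows that
\begin{equation}\label{eq:Delta}
\frac{S_0}{S_+}\int bv^2\dd\mu_\ve\le\Delta_\ve\le\int bv^2\dd\mu_\ve.
\end{equation}
The function $bv^2$ is bounded by assumption, so the upper bound in (iv) follows.

Fix $a>0$ with $\beta(2a)<1$. By \eqref{eq:Delta}, the lower bound follows once we prove that, for large $\lambda$,
\begin{equation}\label{eq:belt}
\liminf_{\ve\to0}\mu_\ve\{a<v<2a\}\ge c/\lambda.
\end{equation}
We pass to the rescaled function $\ve^{-1}\chi(\ve y)$, still denoted by $\chi$. For each active cell, with $N_k$ as in Lemma~\ref{lm:split}, set
\[
p_k=\|v\|_{L^1(\partial Y_k)},\qquad q_k=\|\nabla\chi\|_{L^2(N_k)}+\|v\|_{L^2(\partial Y_k)}.
\]
There are at most $C\ve^{-d}$ active cells, and $p_k\le Cq_k$. For small $\ve$, Lemma~\ref{lm:share} and the energy bound give
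\[
\ve^d\sum_kp_k\ge c\lambda,\qquad\ve^d\sum_kq_k^2\le C\lambda^2.
\]
The cells with $p_k<\delta\lambda$ or $q_k>\lambda/\delta$ contribute at most $C\delta\lambda$ to the first sum. Thus, for a small fixed $\delta$, at least $c\ve^{-d}$ cells satisfy $p_k\ge\delta\lambda$ and $q_k\le\lambda/\delta$. Consider one of them.

We first bound the tangential gradient of $v$. On each side of $\partial Y_k$, the function $\chi$ is harmonic, with Neumann datum a constant multiple of $j(v)$. The function $j$ is Lipschitz because $v\beta'(v)$ is bounded. By \eqref{eq:trace}, $\|j(v)\|_{H^{1/2}(\partial Y_k)}\le Cq_k$. The local $H^2$-estimate for the Neumann problem \cite{Grisvard} gives $\|v\|_{H^{3/2}(\partial Y_k)}\le Cq_k$. Since $d\le3$, this implies $\|j(v)\|_{C^{0,1/2}(\partial Y_k)}\le Cq_k$. The local $C^{1,1/2}$-estimate for the Neumann problem \cite{Lieberman} then yields
\[
|\nabla_\Gamma v|\le Cq_k\le C\lambda\qquad\text{on }\partial Y_k.
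\]

Testing the equation with the indicator of the cell gives $\int_{\partial Y_k}S(\beta(v))v\dd S=0$. Since $S_0\le S\le S_+$, the positive and negative parts of $v$ both have integral at least $c\lambda$. As $\|v\|_{L^2(\partial Y_k)}\le C\lambda$, the sets $\{v\ge2a\}$ and $\{v\le0\}$ both have area at least $c$ when $\lambda$ is large. We apply the $L^1$ Poincaré inequality on the connected surface $\partial Y_k$ to $\min(\max(v,a),2a)$:
\[
ca\le\int_{\{a<v<2a\}}|\nabla_\Gamma v|\dd S\le C\lambda\,\big|\{a<v<2a\}\cap\partial Y_k\big|.
\]
Summing over the $c\ve^{-d}$ selected cells and scaling back proves \eqref{eq:belt}.
\end{proof}

\section*{Conclusions}

The untruncated electropermeabilization model has a Lyapunov functional. It forces exponential relaxation to the static state at a rate independent of the microstructure, and so the limits of large time and small cell size may be taken in any order. In an isotropic random tissue the limit is the equation ${\rm div}(\sigma_\eff(|\nabla u|)\nabla u)=0$. Its conductivity is determined by the cell geometry and the static membrane law, and does not depend on the capacitance or on the opening and resealing times. It increases between the conductivities of two linear tissues, and for smooth cells it saturates algebraically. The analysis gives no rate in $\ve$ and does not describe pulses much shorter than the resealing time. It also leaves open for which tissues $\sigma_\eff$ has a single inflection point.

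\appendix
\section{Well-posedness of the microscopic problem}\label{app}

We prove Lemma~\ref{lm:exist}. The reduction to the membranes follows \cite{KLPW,GMP}. Here $\ve$ and $T>0$ are fixed, and constants may depend on them and on the data. Let $V=H^{1/2}(\Gamma_\ve)$ and $H=L^2(\mu_\ve)$.

For $v\in V$, let $\mathcal Rv\in\cH^D_\ve$ minimize $\int_\Omega\sigma_\ve|\nabla\phi|^2\dd x$ subject to $[\phi]_\ve=v$. Let $p(t)$ minimize the same integral in $g(t)+H^1_D(\Omega)$. Then \eqref{eq:weak} is equivalent to $u=p+\mathcal Rv$ together with
\begin{equation}\label{eq:abstract}
c_mv'+\mathcal Lv+S(X)v=\ell\quad\text{in }V^*,
\end{equation}
where
\[
\langle\mathcal Lv,\psi\rangle=\int_\Omega\sigma_\ve\nabla\mathcal Rv\cdot\nabla\mathcal R\psi\dd x,\qquad
\langle\ell,\psi\rangle=-\int_\Omega\sigma_\ve\nabla p\cdot\nabla\mathcal R\psi\dd x.
\]
The operator $\mathcal L$ is bounded and symmetric, and $\mathcal L+S_0$ is coercive on $V$ by \eqref{eq:trace}. By \ref{H3}, $\ell\in H^1(0,T;V^*)$.

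Let $K$ be the set of $X\in C([0,T];H)$ with $0\le X\le1$. For $X\in K$, the linear equation \eqref{eq:abstract} has a unique solution $v\in L^2(0,T;V)\cap H^1(0,T;V^*)$ with $v(0)=V^{\rm in}_\ve$, by Lions' theorem \cite{LM}. Its norm is bounded independently of $X$. Let $\mathcal TX$ solve $Z'=f(v,Z)$, $Z(0)=X^{\rm in}_\ve$, at almost every point of $\Gamma_\ve$. By \ref{H2}, $\mathcal TX\in K$.

For $X_1,X_2\in K$, the difference $w=v_1-v_2$ satisfies
\[
\frac{c_m}2\frac{\rm d}{{\rm d}t}\|w\|_H^2+c\|w\|_V^2\le S_1\|X_1-X_2\|_H\|v_2\|_{L^4}\|w\|_{L^4}.
\]
Since $V\subset L^4(\Gamma_\ve)$ for $d\le3$, we get $\|w(t)\|_H\le C\sup_{s\le t}\|X_1(s)-X_2(s)\|_H$. Gronwall's inequality for the ordinary differential equation then gives
\[
\|\mathcal TX_1(t)-\mathcal TX_2(t)\|_H\le C\int_0^t\sup_{r\le s}\|X_1(r)-X_2(r)\|_H\dd s.
\]
Some iterate of $\mathcal T$ is therefore a contraction of $K$. This proves existence and uniqueness.

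For the regularity, write \eqref{eq:abstract} as $c_mv'+\mathcal Lv=\ell-S(X)v$. The right-hand side belongs to $H^1(0,T;V^*)+L^2(0,T;H)$. As $\mathcal L$ is symmetric, the standard estimate with multiplier $tv'$, performed on Galerkin approximations, gives $\sqrt t\,v'\in L^2(0,T;H)$. Since $|X'|\le L$, the right-hand side then belongs to $H^1(t_1,T;V^*)$ for every $t_1>0$. The energy estimate for difference quotients in time, with a cutoff near $t=0$, now yields
\[
v'\in L^2(t_1,T;V)\cap H^1(t_1,T;V^*)\qquad\text{for every }t_1>0.
\]
The regularity of $u=p+\mathcal Rv$ follows. \qed

\end{document}
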